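\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Cb{\mathbb{C}}
\def\Fc{\mathcal{F}}
\def\eps{\varepsilon}
\def\xr{{\rm x}}
\def\1{\mathbf{1}}
\def\De{\Delta^{\eps}}

\title{A short proof of the $\Cb^{0,1}$-functional It\^o formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the It\^o formula of Bouchard, Loeper and Tan
for path-dependent $\Cb^{0,1}$-functionals of continuous weak Dirichlet
processes. It rests on Doob's inequality in discrete time and on the principle
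that a continuous function with zero left derivative is constant. The uniform
continuity and right-limit assumptions of the original statement are not needed.
\end{abstract}

\section{Introduction}

Consider a continuous semimartingale $X=X_0+M+A$ in $\R^d$, with local
martingale part $M$, and a function $f$ of class $C^{1,2}$. By It\^o's formula,
\begin{equation}\label{eq:intro}
  f(t,X_t)~=~f(0,X_0)+\int_0^t\nabla_x f(s,X_s)\,dM_s+\Gamma^f_t
\end{equation}
for a process $\Gamma^f$ of finite variation. The martingale term involves only
one derivative of $f$. Working in the calculus via regularization of Russo and
Vallois \cite{RV93,RV95}, Gozzi and Russo \cite{GR} showed that
\eqref{eq:intro} survives for $f\in C^{0,1}$, if one only asks that $\Gamma^f$
have zero covariation with every continuous local martingale. The process $X$
may then be any continuous weak Dirichlet process with finite quadratic
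variation. Processes with jumps were treated by Bandini and Russo
\cite{BR17,BR22}.

Bouchard, Loeper and Tan \cite{BLT} considered functionals $F(t,X)$ of the whole
past of $X$, with the gradient replaced by Dupire's vertical derivative
$\nabla_\xr F$ (see \cite{Dupire,CF}). Their main theorem is a necessary and
sufficient condition for the analogue of \eqref{eq:intro}, and they use it to
identify hedging strategies for path-dependent options. The proof cuts the
approximate covariation of $F(\cdot,X)$ with a martingale $N$ into five terms.
One of them is the term appearing in the condition. Another is rewritten as a
stochastic integral, by exchanging the integrals in $ds$ and $dN$, and is
handled by dominated convergence for stochastic integrals. Two more are bounded
through a modulus of continuity of $\nabla_\xr F$. The limit of the last one is
taken from the appendix of \cite{BR17}. The later works we know of keep this
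scheme: see Bouchard and Vallet \cite{BV} for c\`adl\`ag processes, and
Bouchard, Tan and Wang \cite{BTW} for flows of distributions.

In this note we give a shorter proof, which relies on none of these tools. We
keep from \cite{GR,BLT} the first step, in which a horizontal and a vertical
increment of $F$ are separated from the term in the condition. Neither increment
is split any further.
\begin{itemize}
\item The horizontal term is an average of discrete martingale transforms with
small coefficients. Doob's inequality shows that it tends to zero.
\item For the vertical term we work path by path, and regard the limiting error
on $[0,t]$ as a function of $t$. One inequality shows both that this function is
continuous and that its left derivative, relative to the quadratic variation, is
zero. So there is no error.
\end{itemize}
The second argument looks at $\nabla_\xr F$ only just to the left of one time.
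For this reason no uniform continuity and no right limits are required, and we
obtain the theorem of \cite{BLT} under fewer assumptions.

The devices themselves are classical. Averaging over translates of a grid
appears in Doob's treatment of stochastic integrals \cite{Doob}. Freezing an
integrand on a short interval is the idea behind the Helly--Bray theorem, and
thus behind the weak convergence arguments of F\"ollmer \cite{Follmer} and of
\cite{GR,BR17}. Our last step is the textbook argument on one-sided derivatives.

Section \ref{sec:prelim} fixes the notation, Section \ref{sec:main} contains the
theorem and its proof, and Section \ref{sec:disc} compares our assumptions with
the original ones.

\section{The path-dependent It\^o formula for $\Cb^{0,1}$-functionals}

All processes are indexed by $[0,T]$ and live on a filtered space
$(\Omega,\Fc,(\Fc_t)_{t\le T},\P)$ that satisfies the usual conditions. We write
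$\|\cdot\|$ for the supremum norm on $[0,T]$, and u.c.p.\ for convergence in
probability in this norm. A time $s+\eps$ that exceeds $T$ is read as $T$, and
$\De_sY:=Y_{s+\eps}-Y_s$.

\subsection{Preliminaries}\label{sec:prelim}

\subsubsection{Covariation via regularization and weak Dirichlet processes}

\begin{Definition}
(i) Two real continuous processes $Y$ and $N$ have covariation $[Y,N]$ if
\begin{equation}\label{eq:bracket}
  \frac1\eps\int_0^\cdot\De_sY\,\De_sN\,ds~\longrightarrow~[Y,N]
  \quad\mbox{u.c.p., as }\eps\searrow0 .
\end{equation}
An $\R^d$-valued continuous process $X$ has finite quadratic variation if
$[X^i]:=[X^i,X^i]$ exists for each $i\le d$.

(ii) A continuous adapted process $A$ is orthogonal if $[A,N]=0$,
componentwise, for every real continuous local martingale $N$.

(iii) A continuous weak Dirichlet process is an adapted process $X=X_0+M+A$,
with $M$ a continuous local martingale, $A$ continuous and orthogonal, and
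$M_0=A_0=0$.
\end{Definition}

\begin{Remark}\label{rem:bracket}
(i) In \cite{BLT}, the increments in the integral over $[0,t]$ are stopped at
$t$. This changes \eqref{eq:bracket} by at most $2w_Y(\eps)w_N(\eps)$, where $w$
denotes the modulus of continuity of a path. The two definitions therefore agree.

(ii) For two continuous local martingales, $[Y,N]$ exists and is the usual
bracket $\langle Y,N\rangle$, see \cite[Proposition 1.1]{RV95}. We need nothing
else from the calculus via regularization, and we reprove this fact in
Remark \ref{rem:RV}.
\end{Remark}

\subsubsection{Dupire's vertical derivative}

Let $\Theta$ be the set of pairs $(t,\xr)$, with $t\in[0,T]$ and
$\xr:[0,T]\to\R^d$ c\`adl\`ag. For $y\in\R^d$, put
\[
  \xr_{t\wedge}:=(\xr_{t\wedge s})_{s\le T},
  \qquad
  \xr\oplus_ty:=\xr_{t\wedge}+y\1_{[t,T]} .
\]
A map $F$ on $\Theta$, also written $F_t(\xr)$, is non-anticipative if
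$F_t(\xr)=F_t(\xr_{t\wedge})$. Such a map is continuous if, at every $(t,\xr)$,
\[
  F_{t'}(\xr')\longrightarrow F_t(\xr)
  \quad\mbox{as}\quad
  |t'-t|+\|\xr'_{t'\wedge}-\xr_{t\wedge}\|\longrightarrow0 ,
\]
and left-continuous if this holds under the restriction $t'\le t$. It is locally
bounded if it is bounded on $\{(t,\xr):\|\xr\|\le K\}$ for every $K$.

The vertical derivative $\nabla_\xr F_t(\xr)$ is the derivative at $0$ of
$y\mapsto F_t(\xr\oplus_ty)$, written as a row vector. As in \cite{BLT}, the
class $\Cb^{0,1}(\Theta)$ consists of the continuous non-anticipative maps
$F:\Theta\to\R$ for which $\nabla_\xr F$ exists everywhere and is
left-continuous. Since $(\xr\oplus_ty)\oplus_tz=\xr\oplus_t(y+z)$, the function
$y\mapsto F_t(\xr\oplus_ty)$ is then differentiable on all of $\R^d$, with
derivative $\nabla_\xr F_t(\xr\oplus_ty)$.

\subsection{The formula and its proof}\label{sec:main}

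Given $F$ and a continuous weak Dirichlet process $X=X_0+M+A$, the question is
whether
\begin{equation}\label{eq:Ito}
  F_t(X)~=~F_0(X)+\int_0^t\nabla_\xr F_s(X)\,dM_s+\Gamma^F_t,\qquad t\in[0,T],
\end{equation}
with $\Gamma^F$ continuous and orthogonal. The answer depends on the effect of
replacing the path of $X$ on $[s,s+\eps]$ by a single jump at time $s+\eps$,
that is, on\footnote{The joint measurability of $R^\eps$ in $(s,\omega)$ is
implicit in \eqref{eq:CNS}, here as in \cite{BLT}.}
\[
  R^\eps_s~:=~F_{s+\eps}(X)-F_{s+\eps}\big(X_{s\wedge}\oplus_{s+\eps}\De_sX\big).
\]

\begin{Theorem}\label{thm:main}
Suppose that the continuous weak Dirichlet process $X=X_0+M+A$ has finite
quadratic variation, that $F\in\Cb^{0,1}(\Theta)$, and that $\nabla_\xr F$ is
locally bounded. Then $F(\cdot,X)$ is a continuous weak Dirichlet process with
decomposition \eqref{eq:Ito} if and only if, for every continuous martingale $N$,
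\begin{equation}\label{eq:CNS}
  \frac1\eps\int_0^\cdot R^\eps_s\,\De_sN\,ds~\longrightarrow~0
  \quad\mbox{u.c.p., as }\eps\searrow0 .
\end{equation}
\end{Theorem}

This contains \cite[Theorem 2.5]{BLT}, whose additional assumptions are listed
in Section \ref{sec:disc}. Before proving it, we record the consequence on which
the financial applications of \cite{BLT} are based (Corollary 2.8 there).

\begin{Corollary}
In the setting of Theorem \ref{thm:main}, suppose that \eqref{eq:CNS} holds for
every continuous martingale $N$, that $X$ is a local martingale, and that
$F(\cdot,X)$ is a supermartingale. Then $\Gamma^F$ is non-increasing.
\end{Corollary}

\begin{proof}
Let $B$ be the continuous non-decreasing process, null at $0$, for which
$F(\cdot,X)+B$ is a local martingale. It is orthogonal, because the left side of
\eqref{eq:bracket} with $Y=B$ is bounded by $w_N(\eps)B_T$. So $\Gamma^F+B$ is a
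continuous local martingale, null at $0$ and orthogonal to itself. Hence
$\Gamma^F=-B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $H_s:=\nabla_\xr F_s(X)$. This process is adapted, with bounded
left-continuous paths, and $F(\cdot,X)$ is adapted and continuous. Thus
\eqref{eq:Ito} defines a continuous adapted process $\Gamma^F$, and we must
decide when it is orthogonal. It is enough to test both orthogonality and
\eqref{eq:CNS} against bounded continuous martingales $N$ with $N_0=0$. Indeed,
if $N$ is a continuous local martingale, stopping $N-N_0$ when it reaches $\pm n$
changes it only on an event whose probability tends to $0$ as $n\to\infty$. We
fix such a bounded $N$ and write
\[
  I^\eps_t(Z)~:=~\frac1\eps\int_0^tZ_s\,\De_sN\,ds .
\]

\noindent(i) \emph{Reduction.} We have $\De_sF(\cdot,X)=R^\eps_s+U^\eps_s+V^\eps_s$,
where
\[
  U^\eps_s:=F_{s+\eps}(X_{s\wedge})-F_s(X),\qquad
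  V^\eps_s:=F_{s+\eps}\big(X_{s\wedge}\oplus_{s+\eps}\De_sX\big)-F_{s+\eps}(X_{s\wedge})
\]
are the horizontal and the vertical increments. Let $C:=[X,N]=\langle M,N\rangle$.
We prove below that
\begin{equation}\label{eq:two}
  I^\eps(U^\eps)\longrightarrow0
  \qquad\mbox{and}\qquad
  I^\eps(V^\eps)\longrightarrow\int_0^\cdot H_s\,dC_s,\qquad\mbox{u.c.p.}
\end{equation}
Since $[\int_0^\cdot H\,dM,N]=\int_0^\cdot H\,dC$ by Remark \ref{rem:bracket},
it follows that $I^\eps(\De\Gamma^F)-I^\eps(R^\eps)\to0$ u.c.p. So
$[\Gamma^F,N]=0$ if and only if \eqref{eq:CNS} holds, which is the theorem.

\medskip
\noindent(ii) \emph{The horizontal term.} Let $Z$ be continuous and adapted, with
$|Z|\le\eta$ for a constant $\eta>0$. Writing $s=r+k\eps$ gives
\begin{equation}\label{eq:grid}
  I^\eps_t(Z)~=~\frac1\eps\int_0^\eps
  \Big(\sum_{k\ge0\,:\;r+k\eps\le t}Z_{r+k\eps}\,\De_{r+k\eps}N\Big)\,dr .
\end{equation}
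For fixed $r$, the partial sums form a discrete martingale with second moments
at most $\eta^2\,\E[N_T^2]$. Doob's inequality then yields
$\E\|I^\eps(Z)\|\le2\eta\,\E[N_T^2]^{1/2}$. Taking $Z=(-\eta)\vee U^\eps\wedge\eta$,
which is continuous and adapted, we get
\[
  \P\big[\|I^\eps(U^\eps)\|>\alpha\big]
  ~\le~\P\big[\|U^\eps\|>\eta\big]+\frac{2\eta}{\alpha}\,\E[N_T^2]^{1/2},
  \qquad\alpha>0 .
\]
Now $\|U^\eps\|\to0$ a.s., because $(s,t)\mapsto F_t(X_{s\wedge})$ is continuous
on the compact square $[0,T]^2$. Letting $\eps\to0$ and then $\eta\to0$ gives the
first limit in \eqref{eq:two}.

\medskip
\noindent(iii) \emph{The vertical term.} By \eqref{eq:bracket}, we have the
u.c.p.\ limits
\[
  C^\eps:=I^\eps(\De X)\longrightarrow C,\qquad
  Q^\eps:=\frac1\eps\int_0^\cdot\big(|\De_sX|^2+|\De_sN|^2\big)ds
  \longrightarrow Q:=\sum_{i\le d}[X^i]+[N].
\]
Every sequence $\eps_n\to0$ has a subsequence along which both limits hold
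uniformly, a.s. It suffices to prove that
$D^\eps:=I^\eps(V^\eps)-\int_0^\cdot H\,dC$ tends to $0$ uniformly along such a
subsequence, a.s. So we restrict $\eps$ to it, and fix an $\omega$ for which both
limits hold. Then $Q$ is continuous, and $|dC|\le dQ$ because
$|dC^\eps|\le dQ^\eps$. By the mean value theorem,\footnote{The choice of
$\lambda$ need not be measurable: $H^\eps$ is integrated only through
$V^\eps=\De F(\cdot,X)-R^\eps-U^\eps$.}
\[
  V^\eps_s=H^\eps_s\,\De_sX,\qquad\mbox{where }
  H^\eps_s=\nabla_\xr F_{s+\eps}\big(X_{s\wedge}\oplus_{s+\eps}\lambda\De_sX\big)
  \mbox{ for some }\lambda=\lambda(s,\eps)\in[0,1].
\]
Define the limiting error $e(t):=\limsup_{\eps}\,\sup_{u\le t}|D^\eps_u|$, so that
$e(0)=0$.

Suppose that, on an interval $[a,b]$ and for all small $\eps$, both $H$ and
$H^\eps$ stay within distance $c$ of a fixed row vector $p$. Then
\begin{equation}\label{eq:key}
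  e(a)~\le~e(b)~\le~e(a)+2c\,(Q_b-Q_a).
\end{equation}
Indeed, for $u\in[a,b]$,
\[
  D^\eps_u-D^\eps_a
  =\int_a^u(H^\eps_s-p)\,dC^\eps_s+\int_a^u(p-H_s)\,dC_s
   +p\,\big(C^\eps_u-C_u-C^\eps_a+C_a\big).
\]
The two integrals are bounded by $c\,(Q^\eps_b-Q^\eps_a)$ and $c\,(Q_b-Q_a)$, and
the last term tends to $0$ uniformly in $u$. We use \eqref{eq:key} twice.

First, take $p=0$ and $c=\sup\{|\nabla_\xr F_t(\xr)|:t\le T,\ \|\xr\|\le\|X\|\}$.
Then \eqref{eq:key} holds on every interval, so $e$ is finite and continuous.

Second, fix $\eta>0$ and $t\in(0,T]$. If $r\le s<s+\eps\le t$, the paths
$X_{s\wedge}$, $X_{s\wedge}\oplus_{s+\eps}\lambda\De_sX$ and $X_{t\wedge}$ agree up
to time $r$, and afterwards stay in the convex hull of $\{X_u:r\le u\le t\}$. The
diameter of this set tends to $0$ as $r\nearrow t$. By left-continuity of
$\nabla_\xr F$ at $(t,X)$, there is therefore an $r<t$ such that \eqref{eq:key}
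applies to every $[a,b]\subset[r,t)$, with $p=H_t$ and $c=\eta$. In other words,
$e-2\eta Q$ is non-increasing on $[r,t)$.

The continuous function $e-2\eta Q$ is thus non-increasing just to the left of
every $t>0$. The first time at which it attains its maximum on $[0,T]$ must then
be $0$. Hence $e(T)\le2\eta Q_T$ for every $\eta>0$, and $e(T)=0$. This is the
second limit in \eqref{eq:two}.
\end{proof}

\begin{Remark}\label{rem:RV}
The averaging in \eqref{eq:grid} also proves the standard fact quoted in
Remark \ref{rem:bracket}(ii). By polarization and stopping, it is enough to
consider one continuous martingale $L$, with $L$ and $\langle L\rangle$ bounded.
The variable
\[
  \xi_s~:=~(\De_sL)^2-\De_s\langle L\rangle~=~2\int_s^{s+\eps}(L_u-L_s)\,dL_u
\]
has zero mean given $\Fc_s$, and
$\E[\xi_s^2]\le4\,\E[w_L(\eps)^2\De_s\langle L\rangle]$. Doob's inequality on each
grid $r+\eps\mathbb N$ gives
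\[
  \E\Big\|\frac1\eps\int_0^\cdot\xi_s\,ds\Big\|
  ~\le~4\,\E\big[w_L(\eps)^2\langle L\rangle_T\big]^{1/2}~\longrightarrow~0 .
\]
Finally, $\eps^{-1}\int_0^\cdot\De_s\langle L\rangle\,ds\to\langle L\rangle$
uniformly, since $\langle L\rangle$ is continuous and null at $0$.
\end{Remark}

\subsection{Discussion of the assumptions}\label{sec:disc}

Call $G$ locally uniformly continuous if, for each $K>0$, the quantity
\[
  |G_t(\xr)-G_{t+h}(\xr_{t\wedge})|+|G_t(\xr)-G_t(\xr\oplus_ty)|
\]
tends to $0$ as $h+|y|\to0$, uniformly over $0\le t\le t+h\le T$ and
$\|\xr\|\le K$. In addition to the assumptions of Theorem \ref{thm:main}, the
statement in \cite{BLT} requires that
\begin{itemize}
\item[(a)] $F$ be locally bounded and locally uniformly continuous;
\item[(b)] $\nabla_\xr F$ be locally uniformly continuous;
\item[(c)] $s\mapsto\nabla_\xr F_s(X)$ have right limits, a.s.
\end{itemize}
None of these was used above. Removing them does enlarge the scope of the
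theorem, even for functions of the current value of the path.

\begin{Example}
Let $d=1$ and let $X=W$ be a Brownian motion. Set $F_0:=0$ and
$F_t(\xr):=t\sin(\xr_t/t)$ for $t>0$. Then $F$ is continuous. Its vertical
derivative equals $0$ for $t=0$ and $\cos(\xr_t/t)$ for $t>0$, so it is bounded
and left-continuous. Condition (b) fails at $(t,\xr)=(0,0)$. Condition (c) fails
at $s=0$, because $W_s/s$ is continuous on $(0,T]$ and a.s.\ unbounded near $0$.
As $R^\eps=0$, Theorem \ref{thm:main} nevertheless shows that
$t\sin(W_t/t)-\int_0^t\cos(W_s/s)\,dW_s$ is an orthogonal process.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BR17} E.~Bandini and F.~Russo.
Weak Dirichlet processes with jumps.
\emph{Stochastic Process. Appl.}, 127(12):4139--4189, 2017.

\bibitem{BR22} E.~Bandini and F.~Russo.
Weak Dirichlet processes and generalized martingale problems.
arXiv:2205.03099, 2022.

\bibitem{BLT} B.~Bouchard, G.~Loeper and X.~Tan.
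A $\Cb^{0,1}$-functional It\^o's formula and its applications in mathematical
finance. arXiv:2101.03759, 2021.

\bibitem{BTW} B.~Bouchard, X.~Tan and J.~Wang.
A $C^1$-It\^o's formula for flows of semimartingale distributions.
arXiv:2307.07165, 2023.

\bibitem{BV} B.~Bouchard and M.~Vallet.
It\^o-Dupire's formula for $\Cb^{0,1}$-functionals of c\`adl\`ag weak Dirichlet
processes. arXiv:2110.03406, 2021.

\bibitem{CF} R.~Cont and D.-A.~Fourni\'e.
Functional It\^o calculus and stochastic integral representation of martingales.
\emph{Ann. Probab.}, 41(1):109--133, 2013.

\bibitem{Doob} J.~L.~Doob.
\emph{Stochastic Processes}. Wiley, New York, 1953.

\bibitem{Dupire} B.~Dupire.
Functional It\^o calculus.
\emph{Quant. Finance}, 19(5):721--729, 2019.

\bibitem{Follmer} H.~F\"ollmer.
Calcul d'It\^o sans probabilit\'es.
In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math.\ 850,
pages 143--150. Springer, 1981.

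\bibitem{GR} F.~Gozzi and F.~Russo.
Weak Dirichlet processes with a stochastic control perspective.
\emph{Stochastic Process. Appl.}, 116(11):1563--1583, 2006.

\bibitem{RV93} F.~Russo and P.~Vallois.
Forward, backward and symmetric stochastic integration.
\emph{Probab. Theory Related Fields}, 97(3):403--421, 1993.

\bibitem{RV95} F.~Russo and P.~Vallois.
The generalized covariation process and It\^o formula.
\emph{Stochastic Process. Appl.}, 59(1):81--104, 1995.

\end{thebibliography}
\end{document}
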